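\documentclass[11pt]{article}
\usepackage{mathrsfs,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ii}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\head}[1]{\par\medskip{\bf #1}\ \ }
\newcommand{\pf}{\par\medskip{\em Proof}:\ \ }
\newcommand{\qd}{$\quad\Box$\par\medskip}

\title{Sharp almost sure well-posedness and ill-posedness of the Navier-Stokes initial value problem up to the largest critical space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $B^{-1,\sigma}_{\infty q}(\T^n)$ be the logarithmically refined Besov space. We consider random initial velocities whose law is translation invariant and has Gaussian concentration with respect to a critical Besov norm of finite integrability. We prove that the Navier-Stokes initial value problem is almost surely locally well-posed for every such law on $B^{-1,\sigma}_{\infty q}$ with $\sigma>0$. For $n\geq3$ this fails when $\sigma=0$ and $q>2$. In the endpoint space $B^{-1}_{\infty\infty}$, with $n=2,3$, we find the exact threshold for Gaussian fields with spectrum asymptotic to $\lambda^2|k|^{2-n}/(2n\ln|k|)$. The problem is almost surely well-posed if and only if $\lambda$ is smaller than the least $\dot H^{n/2-1}(\R^n)$ norm of a datum that blows up. In particular it is well-posed for every finite $\lambda$ when $n=2$. These data lie outside $BMO^{-1}$, and even outside $H^{-1}$. The proof combines a Lipschitz estimate for large solutions with concentration of measure and an induction on scales.
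\end{abstract}

\section{Introduction}

How rough may an initial velocity be if the Navier-Stokes equations are still to determine a flow from it? When every datum in a function space is required to be good, the classical theory stops at the Koch-Tataru space. We study the question for statistically homogeneous data, and show that the threshold then moves to the largest critical space $B^{-1}_{\infty\infty}$.

On $\T^n=\R^n/2\pi\Z^n$, $n\geq2$, the initial value problem is
\[
\partial_tu-\Delta u+(u\cdot\nabla)u+\nabla\pi=0,\qquad \nabla\cdot u=0,\qquad u(0)=f. \tag{1.1}
\]
By a {\em datum} on $\T^n$ we mean a real divergence-free distribution of mean zero. With $\PP$ the Helmholtz projection, a mild solution on $\T^n$ or $\R^n$ is a solution of
\[
u=e^{t\Delta}f+\cB(u,u),\qquad \cB(u,v)(t)=-\int_0^te^{(t-\tau)\Delta}\PP\nabla\cdot(u\otimes v)(\tau)\,d\tau .
\]
Fix a smooth radial function $0\leq\varphi\leq1$ equal to $1$ for $|\xi|\leq1$ and to $0$ for $|\xi|\geq2$. Put $S_j=\varphi(2^{-j}D)$ and $\Delta_j=S_j-S_{j-1}$ for $j\in\Z$. The refined Besov spaces of \cite{Yon,Cui} have the norms
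\[
\|f\|_{B^{s,\sigma}_{pq}}=\|S_0f\|_p+\big\|\{2^{js}j^\sigma\|\Delta_jf\|_p\}_{j\geq1}\big\|_{l^q},\qquad\sigma\geq0,
\]
and $B^{s,0}_{pq}=B^s_{pq}$.

Well-posedness in critical spaces was proved by Fujita and Kato \cite{FK} in $\dot H^{n/2-1}$, by Kato \cite{Kato} in $L^n$, by Cannone and Planchon in $\dot B^{-1+n/p}_{p\infty}$ with $p<\infty$, and by Koch and Tataru \cite{KT} in $BMO^{-1}$. Every critical space embeds in $\dot B^{-1}_{\infty\infty}$; see \cite{Can,Lem}. In that space Bourgain and Pavlovi\'c \cite{BP} proved ill-posedness, and Yoneda \cite{Yon} and Wang \cite{Wang} treated $\dot B^{-1}_{\infty q}$ for $q>2$ and $q\leq2$ respectively. Cui \cite{Cui} found that well-posedness in the norm of $B^{-1,\sigma}_{\infty q}$ has the threshold $\sigma=\max\{1/q,1-1/q\}$. The spaces on the good side of this threshold are all contained in $bmo^{-1}$. More recently, solutions that are smooth for $t>0$ were shown to be non-unique for large data in $BMO^{-1}$ \cite{CP}, for smooth data \cite{CDP}, and in the class $C([0,T],B^{-1}_{\infty q})$, $q>2$, for arbitrarily small data \cite{CLY}.

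Random data for (1.1) were studied in \cite{DC,NPS,BS}, among other works. There the randomization improves integrability, and $e^{t\Delta}f$ is locally square integrable up to $t=0$. On the torus this means $f\in H^{-1}$. For related parabolic equations, Bl\"omker, Cannizzaro and Romito \cite{BCR} reach logarithmically subcritical Gaussian data for the Burgers equation, and Chevyrev and Mirsajjadi \cite{CM1,CM2} treat the subcritical range for nonlinear heat equations. See also \cite{Che} for norm inflation with Gaussian data and \cite{GRZ} for a critical problem with vanishing coupling. We know of no almost sure well-posedness theorem for (1.1) on $\T^n$ with data outside $H^{-1}$.

The extra solutions in \cite{CDP} obey $\|u(t)\|_\infty\leq Ct^{-1/2}$, so this bound does not select a solution. We therefore select it by approximation, as is customary for random data. Let $u_j$ be the maximal smooth solution with datum $S_jf$. Put $\|u_j(t)\|_\infty=\infty$ if $t$ is not in its interval of existence.

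\head{Definition 1.1}{\em The problem $(1.1)$ is {\em well-posed at $f$} if for some $T>0$
\[
\limsup_{j\to\infty}\ \sup_{0<t\leq T}\sqrt t\,\|u_j(t)\|_\infty<\infty, \tag{1.2}
\]
the $u_j$ converge locally uniformly on $(0,T]\times\T^n$ to a smooth solution $u$, and $u(t)\to f$ in the sense of distributions as $t\to0$.}
\medskip

By \cite{KT} this holds at every $f$ in the closure of the smooth data in $bmo^{-1}$, hence at every $f\in B^{-1}_{\infty q}$ with $q\leq2$. Conversely, (1.2) forces $f\in B^{-1}_{\infty\infty}$ (see Lemma 4.1).

\head{Definition 1.2}{\em A Borel probability measure $\mu$ on the data is {\em homogeneous} if it is translation invariant. It has {\em concentration in $Y$} if there are $C_0,c_0>0$ such that
\[
\mu(A)\mu(A')\leq C_0\exp\Big(-c_0\inf_{f\in A,\,f'\in A'}\|f-f'\|_Y^2\Big) \tag{1.3}
\]
for all Borel sets $A,A'$. It is {\em admissible} if it is homogeneous and has concentration in $B^{-1+n/p}_{p\infty}$ for some $p\in(n,\infty)$.}
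\medskip

The norm in (1.3) may take the value $\infty$, and $\mu$ need not charge $Y$. Some condition of this kind is needed, since a uniformly random translate of any bad datum is homogeneous. We have two families of examples in mind. The first is
\[
f=\sum_{j\geq1}b_j2^j\Delta_j\PP\,\Theta(2^{-nj/2}S_j\Xi_j). \tag{1.4}
\]
Here $(b_j)$ is bounded, the $\Xi_j$ are independent $\R^n$-valued white noises on $\T^n$, and $\Theta(y)=y/\max\{1,|y|\}$. Its law is admissible. If $b_j=j^{-\sigma}$ for even $j$ and $b_j=0$ for odd $j$, then $f\in B^{-1,\sigma}_{\infty\infty}$, and for $\sigma\leq1/2$ almost surely $f\notin H^{-1}$. The second family is Gaussian:
\[
f=a(D)|D|^{1-n/2}\PP\,\Xi,\qquad\lambda=\limsup_{|k|\to\infty}a(k)\sqrt{2n\ln|k|}. \tag{1.5}
\]
Here $\Xi$ is a white noise, and $a\geq0$ is even, of polynomial growth, and vanishes at $0$. If $\lambda$ is a limit and $0<\lambda<\infty$, then almost surely $f$ belongs to $B^{-1}_{\infty\infty}$, but not to $H^{-1}$ nor to any other space $B^{-1,\sigma}_{\infty q}$. These facts follow from Lemmas 2.4 and 4.3. Recall that $bmo^{-1}(\T^n)\subset H^{-1}(\T^n)$.

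For a divergence-free $h\in\dot H^{n/2-1}(\R^n)$ write $\|h\|=\||D|^{n/2-1}h\|_2$, and let $U_h$ be its maximal Fujita-Kato solution. Put
\[
\rho_n=\inf\{\|h\|:\ U_h\mbox{ is not global}\}\in(0,\infty].
\]
We have $\rho_2=\infty$, and $\rho_3$ is the number $\rho_{\max}$ of Rusin and \v Sver\'ak \cite{RS}. Our first main result is the following.

\head{Theorem 1.3}{\em Assume one of the following conditions:

$(A)$ $n\geq2$, $\sigma>0$, and $\mu$ is an admissible measure carried by $B^{-1,\sigma}_{\infty\infty}$;

$(B)$ $n\in\{2,3\}$, $\sigma=0$, and $\mu$ is the law of $(1.5)$ with $\lambda<\rho_n$.

\noindent Then the following assertions hold.

$(1)$ The problem $(1.1)$ is well-posed at $\mu$-almost every $f$, and $u\in L^\infty((0,T),B^{-1,\sigma}_{\infty\infty})$.

$(2)$ Let $\chi$ be a real even Schwartz function with $|\chi|\leq1=\chi(0)$. If $S_j$ is replaced by $\chi(2^{-j}D)$, then $(1)$ holds almost surely with the same solution $u$, possibly with a smaller $T$.

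$(3)$ For each $\epsilon>0$ there are $T,C>0$ and a set of measure at least $1-\epsilon$ on which the solutions exist up to time $T$ and satisfy
\[
\sup_{0<t\leq T}t^{\frac12-\frac n{2p}}\|u(t)-\tilde u(t)\|_p\leq C\|f-\tilde f\|_{B^{-1+n/p}_{p\infty}} .
\]
Here $p$ is the exponent of Definition $1.2$ in case $(A)$, and $p=2n$ in case $(B)$.}
\medskip

For $n=2$ the solution is global, because it is smooth at positive times. Our second main result shows that the two conditions are sharp.

\head{Theorem 1.4}{\em In each of the following cases, almost surely $(1.2)$ fails for every $T>0$:

$(A)$ $n\geq3$, and $f$ is given by $(1.4)$ for a suitable sequence $(b_j)\in\bigcap_{q>2}l^q$, so that $f\in\bigcap_{q>2}B^{-1}_{\infty q}$;

$(B)$ $n\in\{2,3\}$, and $f$ is given by $(1.5)$ with $a(k)\sqrt{2n\ln|k|}\to\lambda\in[\rho_n,\infty]$.}
\medskip

Thus, for $n\geq3$, the problem is almost surely well-posed for all admissible measures on $B^{-1,\sigma}_{\infty q}$ if and only if $\sigma>0$ or $q\leq2$. For $n=2,3$ and Gaussian data with $a(k)\sqrt{2n\ln|k|}\to\lambda$, it is almost surely well-posed if and only if $\lambda<\rho_n$. In particular, global regularity for all data in $\dot H^{1/2}(\R^3)$ is equivalent to almost sure {\em local} well-posedness for all multiples of one Gaussian field on $\T^3$. A computer-assisted proof of blow-up has been announced by Alp\"oge and Buckmaster, as reported in \cite{GY}. Nothing below depends on it.

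The proof runs as follows. The Duhamel integral is not absolutely convergent at $t=0$, so a cancellation is needed, and the solution at time $t$ need not be small on the scale $\sqrt t$. We show that the solution is nevertheless a Lipschitz function of the datum, with values in $L^p$, as long as it is large only on a sparse set of scales. Since $p<\infty$, early times contribute little to the Lipschitz constant. They contribute nothing to the mean, by homogeneity. Concentration then gives the cancellation, which lets us propagate the sparseness to the next scale. The number $\rho_n$ enters because a Gaussian datum resembles a rescaled profile $h$ in a given cell of size $r$ with probability about $r^{n\|h\|^2/\lambda^2}$, and there are $r^{-n}$ cells.

Fixing a mean by symmetry and bounding fluctuations by sensitivity to the noise is the principle of the spectral gap method \cite{LOTT,CM2}. We apply it to the solution itself rather than to the terms of an expansion. The description of the profiles is a version of Strassen's law \cite{Str}, and Theorem 1.4$(A)$ uses the mechanism of \cite{BP,Yon}.

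Section 2 contains the preliminary estimates. Theorem 1.3 is proved in Section 3 and Theorem 1.4 in Section 4.

\section{Preliminary preparations}

Write $\ell(t)=\ln(e/t)$ for $0<t\leq1$. For $s<0$ we have the usual characterization (cf. \cite[Lemma 2.1]{Cui})
\[
\|f\|_{B^{s,\sigma}_{p\infty}}\approx\sup_{0<t\leq1}t^{-s/2}\ell(t)^\sigma\|e^{t\Delta}f\|_p. \tag{2.1}
\]
We regard periodic functions as functions on $\R^n$ when convenient. The kernel of $e^{t\Delta}\PP\nabla\cdot$ is bounded by $C(\sqrt t+|x|)^{-n-1}$. If $u,u'$ are mild solutions, any multiple $w$ of $u-u'$ satisfies
\[
w=e^{t\Delta}w(0)+\cB(u,w)+\cB(w,u'). \tag{2.2}
\]
We use the following standard facts on bounded mild solutions \cite{KNSS,Lem}.

(F1) There is $c_*\in(0,1]$ such that, if $\|u(s)\|_\infty\leq R$, there is a unique bounded mild solution on $[s,s+c_*R^{-2}]$. It is bounded by $2R$ and smooth for $t>s$. Two such solutions satisfy $\|u(t)-u'(t)\|_\infty\leq2\|u(s)-u'(s)\|_\infty$.

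(F2) By iteration, if $\|u(\tau)\|_\infty,\|u'(\tau)\|_\infty\leq M/\sqrt\tau$ on $[s,t]$, then $\|u(t)-u'(t)\|_\infty\leq2(t/s)^{N_0}\|u(s)-u'(s)\|_\infty$ with $N_0=N_0(M)$.

(F3) Uniformly bounded solutions, and uniformly bounded solutions of (2.2) with such coefficients, are equicontinuous away from the initial time. One can pass to locally uniform limits in the integral equations by dominated convergence.

\head{Lemma 2.1}{\em Let $n\in\{2,3\}$ and $\rho<\rho_n$. There is $M\geq1$ such that, whenever $\|h\|\leq\rho$,
\[
\sup_{t>0}\sqrt t\,\|U_h(t)\|_\infty\leq\frac M2,\qquad\int_0^\infty t\|U_h(t)\|_\infty^4dt\leq\Big(\frac M2\Big)^4,\qquad\sup_{t>0}t^{1/4}\|U_h(t)\|_{2n}\leq M .
\]}
\pf The $U_h$ are uniformly bounded in $L^\infty(\R_+,\dot H^{n/2-1})\cap L^2(\R_+,\dot H^{n/2})$. For $n=2$ this is the energy identity. For $n=3$ it is Gallagher's a priori estimate \cite{Gal}, which holds on every ball of $\dot H^{1/2}$ of radius less than $\rho_3$. By interpolation, $y(t)=\|U_h(t)\|_{\dot H^{(n-1)/2}}$ satisfies $\int_0^\infty y^4dt\leq C$. The classical inequality $(y^2)'\leq Cy^6$ and Gronwall's lemma give $y(t)\leq Cy(s)$ for $s\leq t$. Hence $\|U_h(t)\|_{2n}\leq Cy(t)\leq Ct^{-1/4}$.

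The local theory in $L^{2n}$ gives $\|U_h(s+\tau)\|_\infty\leq C\tau^{-1/4}\|U_h(s)\|_{2n}$ when $\tau^{1/4}\|U_h(s)\|_{2n}$ is small. Take for $\tau$ a small fixed multiple of $t$, and $s=t-\tau$. We obtain $\|U_h(t)\|_\infty\leq Ct^{-1/4}y(t/2)$, which implies the first two bounds. \qd

We call a field $b$ {\em $(M,K)$-controlled on $(0,T]$} if, for all $0<t\leq T$ and $x\in\R^n$,
\[
\sqrt t\,|b(t,x)|\leq M,\qquad\int_{t/K}^t\tau\|b(\tau)\|^4_{L^\infty(B(x,K\sqrt t))}d\tau\leq M^4. \tag{2.3}
\]
These conditions are invariant under translation and scaling. The next lemma requires no smallness of $M$.

\head{Lemma 2.2}{\em Let $M\geq1$ and $0\leq\beta<1/2$. There are $K,C>1$, depending only on $n,M,\beta$, with the following property. Let $\Omega=\R^n$ or $\T^n$, let $1\leq p<\infty$, let $\omega>0$ be non-increasing, and put
\[
\tn z=\sup_{0<t\leq T}t^\beta\omega(t)\|z(t)\|_{L^p(\Omega)} .
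\]
If $b,b'$ are fields on $\Omega$ that are $(M,K)$-controlled on $(0,T]$, and $z=F+\cB(b,z)+\cB(z,b')$ with $\tn z<\infty$, then $\tn z\leq C\tn F$.}

\pf Put $g=|b|+|b'|$. Then $|z|\leq|F|+\cL|z|$, where $\cL$ is the positive operator
\[
\cL\zeta(t,x)=C\int_0^t\!\!\int_{\R^n}(\sqrt{t-\tau}+|x-y|)^{-n-1}g(\tau,y)\zeta(\tau,y)\,dy\,d\tau .
\]
By Young's inequality its norm for $\tn\cdot$ is at most $CM$. It suffices to find $m=m(n,M,\beta)$ with $\|\cL^m\|\leq1/2$, because $|z|\leq\sum_{i<m}\cL^i|F|+\cL^m|z|$.

For $R\geq2$ let $\cL_R$ be the part of $\cL$ where $\tau\geq t/R$ and $|x-y|\leq R\sqrt t$. Young's inequality gives $\|\cL-\cL_R\|\leq CM(R^{\beta-1/2}+R^{-1})$, so that
\[
\|\cL^m-\cL_R^m\|\leq m(CM)^mR^{\beta-1/2}. \tag{2.4}
\]
Suppose $K\geq\max\{R^m,2mR\}$. Fix $t$ and $x_0$, and put $d=mR\sqrt t$. On $B(x_0,d)$ the function $\cL_R^m\zeta(t)$ involves only the values of $g$ and $\zeta$ on $[R^{-m}t,t]\times B(x_0,2d)$. Write $\tau=te^{-\theta}$, and let
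\[
G(\theta)=\mathbf 1_{\{\tau\geq R^{-m}t\}}\sqrt\tau\,\|g(\tau)\|_{L^\infty(B(x_0,2d))},\qquad\Phi(\theta)=C(1-e^{-\theta})^{-1/2}e^{-(1/2-\beta)\theta}\quad(\theta>0).
\]
By (2.3), $\|G\|_\infty\leq2M$ and $\|G\|_4\leq2M$. Applying Young's inequality $m$ times, with $\theta_0=0$, we get
\[
t^\beta\|\cL_R^m\zeta(t)\|_{L^p(B(x_0,d))}\leq\int_{0<\theta_1<\dots<\theta_m}Z(\theta_m)\prod_{i=1}^m\Phi(\theta_i-\theta_{i-1})G(\theta_i)\,d\theta_i ,
\]
where $Z(\theta)=\tau^\beta\|\zeta(\tau)\|_{L^p(B(x_0,2d))}$. We bound $G(\theta_m)$ by $2M$, and use H\"older's inequality with exponents $4$ and $4/3$ in the ordered variables $\theta_1,\dots,\theta_{m-1}$. The right-hand side is then at most
\[
\frac{(2M)^m}{((m-1)!)^{1/4}}\int_0^\infty\Phi_m(\theta)Z(\theta)\,d\theta,\qquad\Phi_m=\big((\Phi^{4/3})^{*m}\big)^{3/4}.
\]
For small $c>0$ we have $e^{c\theta}\Phi^{4/3}\in L^1$, so H\"older's inequality gives $\|\Phi_m\|_1\leq C\|e^{c\theta}\Phi^{4/3}\|_1^{3m/4}\leq C^m$.

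The kernel $\Phi_m$ does not depend on $x_0$. We take the $L^p(\Omega)$ norm in $x_0$, using Minkowski's inequality and the identity $\int_\Omega\|v\|^p_{L^p(B(x_0,d))}dx_0=|B(0,d)|\,\|v\|^p_{L^p(\Omega)}$. Since $\omega(t)\leq\omega(\tau)$, we find
\[
\|\cL_R^m\|\leq2^n(CM)^m((m-1)!)^{-1/4}.
\]
Choose $m$ so that this is at most $1/4$. Then choose $R$ so that (2.4) is at most $1/4$, and finally choose $K$. \qd

\head{Lemma 2.3}{\em Let $\mu$ be homogeneous with concentration in $Y$, and let $G$ be a translation invariant Borel set with $\mu(G)\geq1/2$. Let $1<p<\infty$, and let $F:G\to L^p(\T^n)$ be a Borel map that commutes with translations and takes values of mean zero. Suppose $\|F(f)-F(\tilde f)\|_p\leq\Lambda\|f-\tilde f\|_Y$. Then for $z>0$, $\phi\in L^{p'}$ and $0<t\leq1$,
\begin{align*}
\mu\{f\in G:|\langle F(f),\phi\rangle|>z\Lambda\|\phi\|_{p'}\}&\leq Ce^{-cz^2},\tag{2.5}\\
\mu\{f\in G:\|e^{t\Delta}F(f)\|_\infty>z\Lambda t^{-\frac n{2p}}\}&\leq Ct^{-n/2}e^{-cz^2}.\tag{2.6}
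\end{align*}
The constants depend only on $n,p,C_0,c_0$.}

\pf We may assume $\Lambda=\|\phi\|_{p'}=1$. Let $m$ be a median of $X=\langle F,\phi\rangle$ under $\mu(\cdot\,|\,G)$. Apply (1.3) to the subsets $\{X\leq m\}$ and $\{X\geq m+z\}$ of $G$, and likewise to $-X$. This gives $\mu\{f\in G:|X-m|\geq z\}\leq8C_0e^{-c_0z^2}$. In particular $X$ is integrable on $G$. The integral $\int_G\langle F,\phi(\cdot-y)\rangle d\mu$ is independent of $y$, and its average in $y$ vanishes because $F$ has mean zero. So $\int_GX\,d\mu=0$. Hence $|m|\leq C$, and (2.5) follows.

Let $H=t^{\frac n{2p}}e^{t\Delta/2}F$. By (2.5), with the heat kernel as $\phi$, we have $\int_Ge^{c|H(x)|^2}d\mu\leq C$ for each $x$. Jensen's inequality gives
\[
\exp\big(c\|e^{t\Delta/2}H\|_\infty^2\big)\leq Ct^{-n/2}\int_{\T^n}e^{c|H(x)|^2}dx .
\]
Now (2.6) follows from Markov's inequality. \qd

For a real Schwartz field $\psi$ on $\R^n$ let $\|\psi\|_*^2=(2\pi)^{-n}\int|\xi|^{2-n}|\hat\psi|^2d\xi$. This norm is finite and is dual to $\|\cdot\|$.

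\head{Lemma 2.4}{\em $(1)$ The law of $(1.4)$ is admissible, and $2^{-j}\|\Delta_jf\|_\infty\leq C\max_{|i-j|\leq1}|b_i|$. If $b_j=0$ for odd $j$ and $(b_j)\notin l^2$, then $f\notin H^{-1}$ almost surely.

$(2)$ If $\lambda<\infty$, the law $\mu$ of $(1.5)$ is homogeneous, has concentration in $B^{-1/2,1/2}_{2n,\infty}$, and is carried by $B^{-1}_{\infty\infty}$. If $\lambda>0$ is a limit, then $\mu(H^{-1})=0$.

$(3)$ Let $f$ be given by $(1.5)$ with $\lambda<\rho<\infty$. Let $\psi$ be a Schwartz field, let $m$ be a real even multiplier, and put $X=\langle r(m(D)f)(x+r\,\cdot),\psi\rangle$. For small $r$, uniformly in $x$ and $m$,
\begin{align*}
\mu\{|X|>\rho\|\psi\|_*\}&\leq r^{n+c}&&\mbox{if }|m|\leq1,\tag{2.7}\\
\E X^2&\leq C_\psi/\ln(1/r)&&\mbox{if }|m(k)|\leq|rk|^{1/4}.\tag{2.8}
\end{align*}}
\pf Suppose a function of white noise changes by at most $C\|g\|_2$ in $Y$ when the noise is shifted by $g\in L^2$. Then its law has concentration in $Y$, by Borell's isoperimetric inequality \cite{Bor,LT}. Homogeneity is clear in both examples.

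(1) The map $\Theta$ is bounded and $1$-Lipschitz. Shift each $\Xi_j$ by $g_j$. By Bernstein's inequality the $j$th term of (1.4) changes by at most $C2^{j(1-n/p)}\|g_j\|_2$ in $L^p$. This proves admissibility, and the bound on $\Delta_jf$ follows from $|\Theta|\leq1$.

The terms with even $j$ are orthogonal, so that $\|f\|_{H^{-1}}^2\approx\sum b_j^2Z_j$ with $Z_j=\|\Delta_j\PP\Theta(2^{-nj/2}S_j\Xi_j)\|_2^2$. The $Z_j$ are independent and bounded. The projection of $\Theta(2^{-nj/2}S_j\Xi_j)$ on the first Wiener chaos is $c_j2^{-nj/2}S_j\Xi_j$ with $c_j\geq c>0$. Hence $\E Z_j\geq c$, and the series diverges almost surely.

(2) Let $h=a(D)|D|^{1-n/2}\PP g$. By the Sobolev embedding,
\[
\|e^{t\Delta}h\|_{2n}\leq C\sup_k\big(|k|^{1/2}a(k)e^{-t|k|^2}\big)\|g\|_2\leq Ct^{-1/4}\ell(t)^{-1/2}\|g\|_2 .
\]
With (2.1) this gives the concentration. Apply (2.6) to $F=e^{t\Delta}f$, with $z$ a large multiple of $\ell(t)^{1/2}$ and $t$ dyadic. The Borel-Cantelli lemma then shows $f\in B^{-1}_{\infty\infty}$. The last assertion follows from $\sum a(k)^2|k|^{-n}=\infty$.

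(3) The variable $X$ is a centered Gaussian, and
\[
\E X^2=(2\pi)^{-n}r^n\sum_{k\neq0}m(k)^2a(k)^2|rk|^{2-n}|\PP(k)\hat\psi(rk)|^2 . \tag{2.9}
\]
For fixed $\theta\in(0,1)$ the modes $|k|\leq r^{\theta-1}$ contribute $O(r^{2\theta})$. On the other modes, $2n\ln(1/r)a(k)^2\leq\lambda^2/(1-\theta)+o(1)$, and what remains is a Riemann sum. This proves (2.8). For $|m|\leq1$ it gives $2n\ln(1/r)\E X^2\leq\lambda^2\|\psi\|_*^2+o(1)$, and (2.7) is the Gaussian tail bound. \qd

\section{The proof of Theorem 1.3}

We first compare two smooth approximations, with estimates independent of the smoothing lengths, and then pass to the limit. Put $\alpha=n/(2p)\in(0,1/2)$. The other parameters are as follows.

In case $(A)$ we may assume that $\mu$ is carried by a ball of $B^{-1,\sigma}_{\infty\infty}$, since conditioning on a centered ball of positive measure preserves admissibility. Put
\[
\nu=0,\qquad N=\frac{2+2\sigma}\alpha,\qquad\gamma=\min\Big\{\frac\alpha2,\frac\sigma{2N}\Big\},\qquad M=\Gamma=1 .
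\]
In case $(B)$ we have $\alpha=1/4$. Put $\nu=1/2$ and $\gamma=1/8$. Fix $\rho\in(\lambda,\rho_n)$ and take $M$ from Lemma 2.1. The constant $\Gamma\geq1$ will be chosen later.

In both cases $\mu$ has concentration in $Y=B^{2\alpha-1,\nu}_{p\infty}$. We take $K$ from Lemma 2.2 with $\beta=(1-\alpha)/2$.

Fix two functions $\chi,\chi'$ as in assertion (2). Let $0<\eps_1,\eps_2\leq\eps\leq1$. Let $u,u'$ be the maximal smooth solutions with data $\chi(\eps_1D)f$ and $\chi'(\eps_2D)f$, and put
\[
w=\frac{u-u'}{\Gamma\eps^{2\gamma}} .
\]
No constant below depends on $\eps_1,\eps_2,\eps$. The letter $v$ stands for any of $u,u',w$. We set $\gamma_u=\gamma_{u'}=0$, $\gamma_w=\gamma$, and
\[
Q_u=u\otimes u,\qquad Q_{u'}=u'\otimes u',\qquad Q_w=u\otimes w+w\otimes u' .
\]
Since $\|(\chi(\eps_1D)-1)g\|_q\leq C\min\{\|g\|_q,\eps\|\nabla g\|_q\}$, and likewise for $\chi'$,
\[
\|e^{t\Delta}v(0)\|_q\leq Ct^{-\gamma_v}\|e^{t\Delta/2}f\|_q,\qquad1\leq q\leq\infty. \tag{3.1}
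\]
The contribution of the times before $s$ to the Duhamel integral at time $t\geq s$ is
\[
I_{s,t}v=e^{(t-s)\Delta}v(s)-e^{t\Delta}v(0)=-\int_0^se^{(t-\tau)\Delta}\PP\nabla\cdot Q_v(\tau)\,d\tau .
\]

In case $(B)$ let $G_T$ be the set of data for which $u,u'$ exist on $[0,T]$ and
\[
u,u'\mbox{ are }(M,K)\mbox{-controlled on }(0,T],\qquad\|w(t)\|_\infty\leq t^{-1/2-\gamma}\quad(0<t\leq T). \tag{3.2}
\]
In case $(A)$, (2.1) and (3.1) give $\|e^{t\Delta}v(0)\|_\infty\leq A_0t^{-1/2-\gamma_v}\ell(t)^{-\sigma}$ almost surely, with a constant $A_0$. In this case we define $G_T$ by requiring existence on $[0,T]$ and
\[
\|v(t)\|_\infty\leq2A_0t^{-1/2-\gamma_v}\ell(t)^{-\sigma}\qquad(0<t\leq T,\ \ v=u,u',w). \tag{3.3}
\]
We consider only $T\leq1$, and in case $(A)$ only $T$ so small that (3.3) implies (3.2). The sets $G_T$ are translation invariant. They are Borel, by continuous dependence of smooth solutions on their data. As $T\downarrow0$ they increase to the set of all data, because $u$ and $u'$ are bounded near $t=0$.

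\head{Lemma 3.1}{\em Let $f,\tilde f\in G_T$, and let $\delta v=v-\tilde v$ be the difference of the corresponding fields. For $0<s\leq T$ and $t\geq s$,
\begin{align*}
\|\delta v(s)\|_p&\leq Cs^{\alpha-\gamma_v-1/2}\ell(s)^{-\nu}\|f-\tilde f\|_Y,\tag{3.4}\\
\|I_{s,t}v-I_{s,t}\tilde v\|_p&\leq Ct^{-1/2}s^{\alpha-\gamma_v}\ell(s)^{-\nu}\|f-\tilde f\|_Y.\tag{3.5}
\end{align*}
The constant is independent of $T$ and $\Gamma$. The same estimates hold with $\nu$ replaced by $0$ throughout.}

\pf Let $d=\|f-\tilde f\|_Y<\infty$. We have $\delta u=e^{t\Delta}\delta u(0)+\cB(u,\delta u)+\cB(\delta u,\tilde u)$. Apply Lemma 2.2 with $\omega(t)=t^{\gamma_v-\alpha/2}\ell(t)^\nu$, which is non-increasing. The weighted norm of $\delta u$ is finite, since $\delta u$ is bounded. With (2.1) and (3.1) we get (3.4) for $u$, and in the same way for $u'$. Next, (2.2) gives
\[
\delta w=\big[e^{t\Delta}\delta w(0)+\cB(\delta u,\tilde w)+\cB(\tilde w,\delta u')\big]+\cB(u,\delta w)+\cB(\delta w,u').
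\]
By (3.2), the products $\delta u\otimes\tilde w$ and $\tilde w\otimes\delta u'$ at time $\tau$ are bounded in $L^p$ by $Cd\,\tau^{\alpha-\gamma-1}\ell(\tau)^{-\nu}$. For $\theta>0$ and $s\leq t$ we have
\[
\int_0^s(t-\tau)^{-1/2}\tau^{\theta-1}\ell(\tau)^{-\nu}d\tau\leq C_\theta\,t^{-1/2}s^\theta\ell(s)^{-\nu}. \tag{3.6}
\]
So the bracket is bounded in $L^p$ by $Cd\,t^{\alpha-\gamma-1/2}\ell(t)^{-\nu}$, and Lemma 2.2 gives (3.4) for $w$. Finally, (3.2) and (3.4) imply $\|\delta Q_v(\tau)\|_p\leq Cd\,\tau^{\alpha-\gamma_v-1}\ell(\tau)^{-\nu}$. Then (3.5) follows from (3.6). \qd

Suppose $\mu(G_T)\geq1/2$. The map $f\mapsto I_{s,t}v$ commutes with translations and has values of mean zero, so Lemma 2.3 applies. For $s\leq T$ and $s\leq t\leq1$ we obtain
\[
\mu\big\{f\in G_T:|\langle I_{s,t}v,\phi\rangle|>z\,t^{-1/2}s^{\alpha-\gamma_v}\ell(s)^{-\nu}\|\phi\|_{p'}\big\}\leq Ce^{-cz^2}. \tag{3.7}
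\]
If also $t\geq2s$, then $I_{s,t}v=e^{t\Delta/2}I_{s,t/2}v$, and therefore
\[
\mu\big\{f\in G_T:\|I_{s,t}v\|_\infty>z\,t^{-1/2-\alpha}s^{\alpha-\gamma_v}\ell(s)^{-\nu}\big\}\leq Ct^{-n/2}e^{-cz^2}. \tag{3.8}
\]

In case $(B)$ the solutions need not be small at any scale. We continue them by the following deterministic lemma, in which $p=2n$ and $\kappa=c_*M^{-2}$.

\head{Lemma 3.2}{\em For every $L>0$ there are a number $\eta>0$, a finite set $\mathscr F$ of triples $(s,t,\phi)$ with $0<s\leq t\leq1$ and $\phi\in C_c^\infty(\R^n)$, and a finite set $\mathscr G$ of Schwartz fields, with the following property.

Let $U,U'$ be bounded mild solutions on $[0,1]\times\R^n$ that are $(M,K)$-controlled on $(0,1]$. Let $W$ be a multiple of $U-U'$ with $\|W(t)\|_\infty\leq t^{-5/8}$ on $(0,1]$. Assume that
\begin{gather*}
|\langle I_{s,t}V,\phi\rangle|\leq Lt^{-1/2}s^{1/8}\|\phi\|_{p'}\qquad\mbox{for }(s,t,\phi)\in\mathscr F,\ \ V=U,U',W,\tag{3.9}\\
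|\langle U(0),\psi\rangle|,\ |\langle U'(0),\psi\rangle|\leq\rho\|\psi\|_*,\qquad|\langle W(0),\psi\rangle|\leq\eta\|\psi\|_*\qquad\mbox{for }\psi\in\mathscr G.\tag{3.10}
\end{gather*}
Then, for $1\leq t\leq1+\kappa$ and $|x|\leq1$, the continuations of $U$ and $U'$ satisfy $(2.3)$, and $|W(t,x)|\leq t^{-5/8}$.}

\pf By (F1) the solutions continue to $[1,1+\kappa]$, where $|U|,|U'|\leq2M$ and $|W|\leq2$. Let $\mathscr D\subset C_c^\infty$ be countable and dense in $L^1\cap L^{p'}$. Let $\mathscr E$ be the rational span of the fields $e^{t\Delta}\phi$, with $\phi\in\mathscr D$ and $t\in(0,1]$ rational. Exhaust the triples with rational $s,t$ and $\phi\in\mathscr D$ by increasing finite sets $\mathscr F_i$. Exhaust $\mathscr E$ by increasing finite sets $\mathscr G_i$.

If the lemma is false, there is a counterexample $(U_i,U_i',W_i)$ for $\mathscr F_i$, $\mathscr G_i$ and $\eta=1/i$. By (F3) a subsequence converges locally uniformly on $(0,1+\kappa]\times\R^n$ to some $(U,U',W)$. The limits satisfy their integral equations from every positive initial time, and $U,U'$ are $(M,K)$-controlled on $(0,1]$. We may also assume that $\langle U_i(0),\psi\rangle$ converges for each $\psi\in\mathscr E$. By (3.10) and the Riesz theorem the limit is $\langle h,\psi\rangle$ for some $h$ with $\|h\|\leq\rho$.

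Passing to the limit in (3.9), we obtain
\[
\|e^{(t-s)\Delta}U(s)-e^{t\Delta}h\|_p\leq Lt^{-1/2}s^{1/8} \tag{3.11}
\]
for rational $0<s\leq t\leq1$. By continuity and Fatou's lemma it holds for all such $s,t$. Letting $s\to0$ shows that $h$ is divergence-free. Taking $s=t$ and using $\|e^{t\Delta}h\|_p\leq Ct^{-1/4}$ gives $\|U(t)\|_p\leq Ct^{-3/8}$. Hence $\|U\otimes U(t)\|_p\leq Ct^{-7/8}$, which is integrable. By (3.11) we can now let $s\to0$ in the integral equation started at time $s$, and we find $U=e^{t\Delta}h+\cB(U,U)$.

Thus $Z=U-U_h$ solves $Z=\cB(U,Z)+\cB(Z,U_h)$. By Lemma 2.1, $U_h$ is $(M,K)$-controlled and $\sup_{t\leq1}t^{3/8}\|Z(t)\|_p<\infty$. Lemma 2.2 gives $U=U_h$ on $(0,1]$. In the same way $U'=U_{h'}$ with $\|h'\|\leq\rho$.

For $W$ the estimate (3.11) holds with $h=0$. So $\|W(t)\|_p\leq Lt^{-3/8}$ and $W=\cB(U,W)+\cB(W,U')$, and Lemma 2.2 gives $W=0$. By (F1) these identities persist up to time $1+\kappa$.

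The limits $U,U'$ therefore satisfy (2.3) with $M/2$ in place of $M$, and $W=0$. The conclusion of the lemma involves only the compact set $[1/K,1+\kappa]\times\bar B(0,1+2K)$, on which the convergence is uniform. So it holds for large $i$, a contradiction. \qd

\head{Lemma 3.3}{\em With a suitable $\Gamma$, there are $C,c>0$ such that $\mu(G_T)\geq1-CT^c$ for all small $T$.}

\pf Put $\kappa=1$ in case $(A)$. We claim that, for small $T$,
\[
\mu(G_T)\geq\tfrac12\quad\Longrightarrow\quad\mu(G_T\setminus G_{(1+\kappa)T})\leq CT^c. \tag{3.12}
\]
This suffices. Indeed, let $T_i=(1+\kappa)^{-i}T$, with $T$ so small that $\sum_iCT_i^c\leq1/4$. We have $\mu(G_{T_i})\to1$. Downward induction from a large index shows that $\mu(G_{T_i})\geq1/2$ for all $i$. Summing (3.12) then gives $\mu(G_T)\geq1-\sum_iCT_i^c$.

{\em Proof of $(3.12)$ in case $(A)$.} Write $\ell=\ell(T)$ and $s=T\ell^{-N}$. For $f\in G_T$, (F1) continues the solutions to time $2T$, and (3.3) holds there with a larger constant. For $T\leq t\leq2T$ we write
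\[
v(t)=e^{t\Delta}v(0)+e^{(t-T)\Delta}I_{s,T}v-\int_s^te^{(t-\tau)\Delta}\PP\nabla\cdot Q_v(\tau)\,d\tau .
\]
Use (3.8) with $z$ a large multiple of $\ell^{1/2}$. Outside a set of measure $CT$,
\[
\|I_{s,T}v\|_\infty\leq C\ell^{1/2}T^{-1/2-\gamma_v}(s/T)^{\alpha/2}=CT^{-1/2-\gamma_v}\ell^{-\sigma-1/2}.
\]
For $s\leq\tau\leq2T$ we have
\[
\|Q_v(\tau)\|_\infty\leq C\tau^{-1-\gamma_v}\ell^{-2\sigma}\leq C\tau^{-1}T^{-\gamma_v}\ell^{-3\sigma/2},
\]
because $N\gamma\leq\sigma/2$. So the last integral is at most $CT^{-1/2-\gamma_v}\ell^{-3\sigma/2}\ln\ell$. For small $T$ the two nonlinear terms add up to less than $A_0t^{-1/2-\gamma_v}\ell(t)^{-\sigma}$. Hence $f\in G_{2T}$.

{\em Proof of $(3.12)$ in case $(B)$.} Let $T=r^2$, and cover $\T^n$ by at most $Cr^{-n}$ balls $B(x_0,r)$. For $f\in G_T$ and each center $x_0$, define $U,U',W$ by
\[
V(t,x)=r^{1+2\gamma_v}v(r^2t,x_0+rx).
\]
By (3.2) these fields satisfy the size conditions of Lemma 3.2. If (3.9) and (3.10) hold for every center, that lemma shows $f\in G_{(1+\kappa)T}$.

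Apply (3.7) at the times $r^2s$ and $r^2t$, with $z=L\ell(r^2)^{1/2}$ and the test function $r^{-n}\phi((\cdot-x_0)/r)$. For small $r$ its support fits in a period cell, and its $L^{p'}$ norm is $r^{-1/2}\|\phi\|_{p'}$. The powers of $r$ cancel:
\[
r^{1+2\gamma_v}(r^2t)^{-1/2}(r^2s)^{1/4-\gamma_v}r^{-1/2}=t^{-1/2}s^{1/4-\gamma_v}\leq t^{-1/2}s^{1/8}.
\]
Also $z\,\ell(r^2s)^{-1/2}\leq L$. So each inequality in (3.9) fails on a subset of $G_T$ of measure at most $Cr^{2cL^2}$, with $c$ independent of $\Gamma$. Fix $L$ with $2cL^2\geq n+1$. This determines $\mathscr F$, $\mathscr G$ and $\eta$.

By (2.7), each inequality for $U(0)$ or $U'(0)$ in (3.10) fails with probability at most $r^{n+c}$. Finally $W(0)=r(m(D)f)(x_0+r\,\cdot)$, where
\[
|m(k)|=\Gamma^{-1}(r/\eps)^{1/4}|\chi(\eps_1k)-\chi'(\eps_2k)|\leq C\Gamma^{-1}|rk|^{1/4}.
\]
By (2.8) we can fix $\Gamma$ so large that each inequality for $W(0)$ fails with probability at most $2r^{n+1}$. There are $O(r^{-n})$ inequalities in all, and (3.12) follows. \qd

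{\bf Proof of Theorem 1.3}:\ \ {\em Step 1: Convergence.} Let $u_j$ now have the datum $\chi(2^{-j}D)f$, which includes the case $\chi=\varphi$. Let $G_T^j$ be the set $G_T$ for the pair $(u_j,u_{j+1})$, with $\eps=2^{-j}$. Let $N_0=N_0(M+2)$ be as in (F2), and define $t_j$ by $t_j^{N_0+1/2+\gamma}=2^{-\gamma j}$.

By Lemma 3.3 and the Borel-Cantelli lemma, almost surely $f\in G^j_{t_j}$ for all large $j$. Also $\mu(\limsup_jG_T^j)\geq1-CT^c$. So almost every $f$ belongs to $\limsup_jG_T^j$ for some $T>0$. Fix such $f$ and $T$, and take a large $j_1$ with $f\in G_T^{j_1}$. We prove by induction on $j\geq j_1$ that
\[
\sup_{0<t\leq T}\sqrt t\,\|u_j(t)\|_\infty\leq M+\sum_{j_1\leq i<j}2\Gamma2^{-\gamma i}\leq M+1 . \tag{3.13}
\]
On $(0,t_j]$ we have $\sqrt t\,\|u_{j+1}(t)\|_\infty\leq M$. For $t\in[t_j,T]$, as long as $\sqrt t\,\|u_{j+1}(t)\|_\infty\leq M+2$, (F2) and (3.2) give
\[
\|u_{j+1}(t)-u_j(t)\|_\infty\leq2t_j^{-N_0}\,\Gamma4^{-\gamma j}t_j^{-1/2-\gamma}=2\Gamma2^{-\gamma j}. \tag{3.14}
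\]
By continuity and (F1), $u_{j+1}$ exists up to $T$ and (3.14) holds on $[t_j,T]$. This proves (3.13), hence (1.2).

By (3.14) the $u_j$ converge locally uniformly on $(0,T]\times\T^n$ to a solution $u$, which is smooth by (F1) and (F3). Since $f\in G_T^j$ for infinitely many $j$,
\[
\|u(t)\|_\infty\leq Ct^{-1/2}\ell(t)^{-\sigma}\qquad(0<t\leq T). \tag{3.15}
\]

{\em Step 2: The initial value and the Besov bound.} Let $s_i=e^{-\sqrt i}$, so that $s_i/s_{i+1}\to1$ and $\sum s_i^c<\infty$ for every $c>0$. Apply Lemma 3.3 and (3.8) with $T=s=s_i$, with $z$ a large multiple of $\ell(s_i)^{1/2}$, and with $t=2s_i,4s_i,\dots$ For large $i$ and each $j$, outside a set of measure $Cs_i^c$,
\[
\|I_{s_i,t}u_j\|_\infty\leq Ct^{-1/2}\ell(s_i)^{1/2-\nu}(s_i/t)^\alpha\qquad(2s_i\leq t\leq1).
\]
The intermediate values of $t$ are covered because the heat semigroup is a contraction. With probability at least $1-Cs_i^c$ this estimate holds for infinitely many $j$. By the Borel-Cantelli lemma it therefore holds almost surely for $e^{(t-s_i)\Delta}u(s_i)-e^{t\Delta}f$, for all large $i$.

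We estimate the Duhamel integral over $[s_i,s]$ by (3.15). For small $s$, $s_i\leq s$ and $2s\leq t\leq1$ we get
\[
\|e^{(t-s)\Delta}u(s)-e^{t\Delta}f\|_\infty\leq Ct^{-1/2}\big[\ell(s_i)^{1/2-\nu}(s_i/t)^\alpha+\ell(s)^{-2\sigma}\ln(s/s_i)\big].
\]
Take the largest $s_i\leq s$. For fixed $t$ the bracket tends to $0$ with $s$. So every Fourier coefficient of $u(s)$ converges to that of $f$.

In case $(B)$ the same choice makes the bracket bounded. In case $(A)$ the largest $s_i\leq s\ell(s)^{-N}$ makes it at most $C\ell(s)^{-\sigma}$. In both cases it follows that
\[
\|e^{\tau\Delta}u(s)\|_\infty\leq C\tau^{-1/2}\ell(\tau)^{-\sigma}
\]
for $s\leq\tau\leq1/2$, with $C$ depending on $f$. For $\tau\leq s$ this bound follows from (3.15). By (2.1), $u(s)$ stays bounded in $B^{-1,\sigma}_{\infty\infty}$ as $s\to0$. Hence $u(s)\to f$ in the sense of distributions. This proves (1), for every $\chi$.

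{\em Step 3: Independence of $\chi$.} Apply Lemma 3.3 to the solutions with data $S_jf$ and $\chi(2^{-j}D)f$. Almost surely there is $T>0$ such that, for infinitely many $j$, their difference is at most $\Gamma4^{-\gamma j}t^{-1/2-\gamma}$ on $(0,T]$. So the two limits agree, which proves (2).

{\em Step 4: Dependence on the datum.} Fix a small $T$. By the Banach-Saks theorem in $L^2(\mu)$, some Ces\`aro means of a subsequence of the indicator functions of the $G_T^j$ converge almost everywhere to a function $g$. We have $0\leq g\leq1$ and $\int g\,d\mu\geq1-CT^c$, so $\mu\{g>1/2\}\geq1-2CT^c$. After removing a null set, any two points of $\{g>1/2\}$ lie in a common $G_T^j$ for infinitely many $j$. Letting $j\to\infty$ in (3.4), with $\nu=0$, proves (3). \qd

\section{The proof of Theorem 1.4}

We show that bad profiles occur almost surely at arbitrarily small scales. Let $\cK(M,\tau)$ be the set of bounded divergence-free fields on $\R^n$ whose bounded mild solution $U$ exists on $[0,\tau]$ and satisfies $\sqrt t\,\|U(t)\|_\infty\leq M$ there. The set $\cK(M)=\bigcap_\tau\cK(M,\tau)$ is scale invariant. For a datum $f$ put
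\[
f_{j,x}(y)=2^{-j}(S_jf)(x+2^{-j}y).
\]
By scaling, (1.2) means that for some $M$
\[
f_{j,x}\in\cK(M,4^jT)\qquad\mbox{for all large }j\mbox{ and all }x. \tag{4.1}
\]

\head{Lemma 4.1}{\em $(1)$ The set $\cK(M,\tau)$ is closed under weak-$*$ limits of bounded sequences in $L^\infty$.

$(2)$ If $h\in\cK(M,1)$ has spectrum in $\{|\xi|\leq2\}$, then $\|h\|_\infty\leq C(M)$. In particular $(1.2)$ implies $\sup_{j\geq0}2^{-j}\|S_jf\|_\infty<\infty$, that is, $f\in B^{-1}_{\infty\infty}$.}

\pf (1) By (F1) and the definition of $\cK(M,\tau)$, the solutions are uniformly bounded on $[0,\tau]$. So (F3) applies.

(2) Let $R=\|h\|_\infty\geq1$. We have $\|U(t)\|_\infty\leq2R$ for $t\leq c_*R^{-2}$, and $\|U(t)\|_\infty\leq M/\sqrt t$ afterwards. The heat operator is invertible on bounded fields with this spectrum, so
\[
R\leq C\|e^\Delta h\|_\infty\leq C\|U(1)\|_\infty+C\|\cB(U,U)(1)\|_\infty\leq C(1+M^2)\ln(2+R).
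\]
This bounds $R$. \qd

The next lemma is an elementary form of the construction in \cite{BP,Yon}.

\head{Lemma 4.2}{\em Let $n\geq3$, $\eta>0$ and $m\in\mathbb N$. There are a divergence-free finite sum of plane waves $h$, a time $\tau>0$, and a set $\mathcal I$ of at most $C_1m$ negative integers such that
\[
h=\sum_{i\in\mathcal I}\Delta_ih,\qquad\sup_{i\in\Z}2^{-i}\|\Delta_ih\|_\infty\leq C_1\eta,\qquad h\notin\cK(\eta^2m/20,\tau).
\]
The constant $C_1$ is absolute.}

\pf For a large integer $J$ put
\[
v(t,x_1)=\eta\sum_{i=J+1}^{J+m}2^ie^{-4^it}\cos(2^ix_1).
\]
Let $z(t,x_1)$ solve $\partial_tz-\partial_1^2z+\ii vz=-\ii v^2$ with $z(0)=0$. Then
\[
U=\big(0,\ v,\ e^{-t}\,{\rm Re}[e^{\ii x_2}(v+z)],\ 0,\dots,0\big)
\]
solves the Navier-Stokes equations with zero pressure. The potential $\ii v$ is imaginary, so $\|z(t)\|_\infty\leq\int_0^\infty\|v\|_\infty^2dt\leq\eta^2m^2$. Also $\int_0^\infty\|v\|_\infty dt\leq\eta2^{-J}$. We average the equation for $z$ in $x_1$ and use Parseval's identity. It follows that the mean of $z(1)$ tends to $-\ii\eta^2m/4$ as $J\to\infty$.

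Since $v$ has mean zero, $\|U(1)\|_\infty>\eta^2m/20$ for large $J$. Now take $h=rU(0,r\,\cdot)$ and $\tau=r^{-2}$, with $r=2^{-J-m-4}$. \qd

\head{Lemma 4.3}{\em Let $f$ be given by $(1.5)$ with $a(k)\sqrt{2n\ln|k|}\to\lambda\in(0,\infty)$. Let $h$ be real and divergence-free, with $\hat h\in C_c^\infty(\{0<|\xi|<1\})$ and $\|h\|=\lambda$. Then almost surely there are $j_i\to\infty$ and points $x_i$ such that $f_{j_i,x_i}$ is bounded in $L^\infty$ and converges weak-$*$ to $h$.}

\pf Let $\psi_0=\lambda^{-1}|D|^{n-2}h$, so that $\|\psi_0\|_*=1$. Put $r=2^{-j}$ and $X_j(x)=\langle f_{j,x},\psi_0\rangle$. Let $H$ be the Schwartz function with $\hat H=|\xi|^{2-n}|\hat\psi_0|^2$. Then $H(0)=1$. Computing as in (2.9) and using Poisson summation, we get
\[
2n\ln(1/r)\,\E X_j(x)X_j(y)=\lambda^2\sum_{k\in\Z^n}H\Big(\frac{x-y+2\pi k}r\Big)+o(1),
\]
uniformly in $x,y$.

Let $Z_j$ be a maximal $jr$-separated subset of $\T^n$. Then $\ln|Z_j|\sim n\ln(1/r)$, and the correlations of $X_j$ at distinct points of $Z_j$ are at most some positive $\theta_j\to0$. By Slepian's lemma \cite{LT}, $\max_{Z_j}X_j/(\E X_j^2)^{1/2}$ stochastically dominates
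\[
\sqrt{\theta_j}\,g+\sqrt{1-\theta_j}\,\max_{x\in Z_j}g_x ,
\]
where $g$ and the $g_x$ are independent standard Gaussians. The last maximum is asymptotic to $(2\ln|Z_j|)^{1/2}$ in probability. Hence $\max_{Z_j}X_j\geq\lambda-o(1)$ in probability, and almost surely along a subsequence $j_i$. Let $x_i\in Z_{j_i}$ be a maximizer.

The sequence $f_{j_i,x_i}$ is bounded in $L^\infty$ by Lemma 2.4(2). Let $h'$ be any of its weak-$*$ limit points. By (2.7) and the Borel-Cantelli lemma, almost surely
\[
\limsup_{j\to\infty}\max_{x\in Z_j}|\langle f_{j,x},\psi\rangle|\leq\lambda\|\psi\|_*
\]
for all $\psi$ in a countable dense set of Schwartz fields. Thus $h'\in\dot H^{n/2-1}$ and $\|h'\|\leq\lambda$. The scalar product of $h'$ and $h$ in that space equals $\lambda\langle h',\psi_0\rangle\geq\lambda^2$. This forces $h'=h$. \qd

{\bf Proof of Theorem 1.4}:\ \ {\em Case $(A)$.} For $m=2,4,8,\dots$ apply Lemma 4.2 with $\eta_m=m^{-1/2}\ln m$. We obtain $h_m,\tau_m,\mathcal I_m$ with $h_m\notin\cK(M_m,\tau_m)$, where $M_m=(\ln m)^2/20$. We shall choose integers $j_m$ inductively, with $j_1=0$, so that
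\[
j_m+\min\mathcal I_m>j_{m/2}+2,\qquad4^{-j_m}\tau_m\leq1/m .
\]
Put $b_{j_m+i}=4C_1\eta_m$ for $i\in\mathcal I_m$, and $b_j=0$ for all other $j$. Then $(b_j)\in l^q$ for every $q>2$, and the fields $f_{j,x}$ are bounded by a deterministic constant.

Fix $m$. The fields $\zeta_i=(4C_1\eta_m)^{-1}2^{-i}(\Delta_{i-1}+\Delta_i+\Delta_{i+1})h_m$ satisfy $|\zeta_i|\leq1$. Therefore
\[
h_m=4C_1\eta_m\sum_{i\in\mathcal I_m}2^i\Delta_i\PP\,\Theta(\zeta_i).
\]
On the other hand $S_{j_m}$ removes the later blocks of $f$, so that in $L^\infty$
\[
f_{j_m,0}=4C_1\eta_m\sum_{i\in\mathcal I_m}2^i\Delta_i\PP\,\Theta(g_i)+O(2^{j_{m/2}-j_m}),
\]
where $g_i(y)=2^{-n(j_m+i)/2}(S_{j_m+i}\Xi_{j_m+i})(2^{-j_m}y)$.

Let $E_R$ be the event that, for some $y$, we have $|g_i(y+\cdot)-\zeta_i|<1/R$ on $\bar B(0,R)$ for all $i\in\mathcal I_m$. The kernels of $\Delta_i\PP$ are integrable, and $\Theta$ is bounded and Lipschitz. By Lemma 4.1(1) we can therefore fix $R$ so that, if $j_m$ is large, $E_R$ implies
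\[
f_{j_m,x}\notin\cK(M_m,\tau_m)\quad\mbox{for some }x. \tag{4.2}
\]

As $j_m\to\infty$, the $g_i$ converge in law, in the locally uniform topology, to independent stationary Gaussian fields on $\R^n$ with spectral densities proportional to $\varphi(2^{-i}\xi)^2$. The joint limit is ergodic, since its covariance decays. It has full support, since a nonzero compactly supported measure cannot have a Fourier transform vanishing on a ball. The event $E_R$ is open, nonempty and translation invariant, so it has probability one for the limit.

We can thus choose $j_m$ so large that (4.2) has probability at least $1-1/m$. As $m$ runs over powers of $2$, almost surely (4.2) holds for all large $m$. Since $M_m\to\infty$ and $4^{-j_m}\tau_m\to0$, this contradicts (4.1) for every $M$ and $T$.

{\em Case $(B)$ with $\lambda<\infty$.} Here $n=3$ and $\rho_3\leq\lambda$. By \cite{RS} there is $h_*$ with $\|h_*\|=\rho_3$ such that $U_{h_*}$ becomes unbounded at a finite time $T_*>0$. Choose real divergence-free $h_i\to h_*$ in $\dot H^{1/2}$, with $\|h_i\|<\lambda$ and $\hat h_i\in C_c^\infty(\R^3\setminus\{0\})$. Choose $h_i'$ of the same type, with spectrum disjoint from that of $h_i$ and $\|h_i\|^2+\|h_i'\|^2=\lambda^2$. The countably many fields $h_i+h_i'(\cdot-le_1)$, $l\in\mathbb N$, have norm $\lambda$. Almost surely the conclusion of Lemma 4.3 holds for a suitable rescaling of each of them.

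Suppose that (4.1) holds for such an $f$. By Lemma 4.1(1) and scale invariance, all these fields lie in $\cK(M)$. Letting $l\to\infty$ gives $h_i\in\cK(M)$. On its interval of existence, $U_{h_i}$ is the bounded mild solution with datum $h_i$. For $t<T_*$ we have $U_{h_i}(t)\to U_{h_*}(t)$ in $\dot H^{1/2}$, by continuous dependence. Hence $\sqrt t\,\|U_{h_*}(t)\|_\infty\leq M$ for all $t<T_*$, a contradiction.

{\em Case $(B)$ with $\lambda=\infty$.} By the zero-one law, the seminorm $\mathcal N(f)=\limsup_j2^{-j}\|S_jf\|_\infty$ is almost surely equal to a constant $\mathcal N\in[0,\infty]$. Given $0<\lambda'<\infty$, write $f=f'+f''$ in law. Here $f'$ and $f''$ are independent fields of the form (1.5), and $f'$ has amplitude $\min\{a(k),\lambda'(2n\ln(2|k|))^{-1/2}\}$.

Lemma 4.3, applied to multiples of one fixed profile, gives $\mathcal N(f')\geq c\lambda'$. Both $f'+f''$ and $f'-f''$ have the law of $f$, so $\mathcal N(f')\leq\mathcal N$. Thus $\mathcal N=\infty$, and Lemma 4.1(2) shows that (1.2) fails. \qd

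\head{Remark 4.4}In case $(B)$ of both theorems, the restriction $n\leq3$ is used only through Lemma 2.1 and the existence of a blow-up datum of minimal norm. We have not proved Theorem 1.4$(A)$ for $n=2$, because Lemma 4.2 needs a third velocity component.

\head{Remark 4.5}Theorem 1.4 asserts the failure of the scale invariant bound (1.2). It does not exclude convergence of the $u_j$ in a weaker sense. In particular we do not decide whether they converge for two-dimensional white noise, which is (1.5) with constant $a$.

{\small
\begin{thebibliography}{99}
\bibitem{BS} R. Bai and J. Shen, Remarks on the almost sure well-posedness for incompressible Navier-Stokes equations with arbitrary regularity, arXiv:2204.02660.
\bibitem{BCR} D. Bl\"omker, G. Cannizzaro and M. Romito, Random initial conditions for semi-linear PDEs, arXiv:1707.04956.
\bibitem{Bor} C. Borell, The Brunn-Minkowski inequality in Gauss space, \textit{Invent. Math.}, \textbf{30}(1975), 207--216.
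\bibitem{BP} J. Bourgain and N. Pavlovi\'c, Ill-posedness of the Navier-Stokes equations in a critical space in 3D, \textit{J. Funct. Anal.}, \textbf{255}(2008), 2233--2247.
\bibitem{Can} M. Cannone, Harmonic analysis tools for solving the incompressible Navier-Stokes equations, in \textit{Handbook of Mathematical Fluid Dynamics III}, Elsevier, 2004, 161--244.
\bibitem{CLY} Z. Chen, S. Liu and Z. Yin, Uniqueness and non-uniqueness of smooth solutions to the incompressible Navier-Stokes equations in critical Besov spaces $\dot B^{-1}_{\infty,q}$, arXiv:2611.25612.
\bibitem{CDP} A. Cheskidov, M. Dai and S. Palasek, Instantaneous Type I blow-up and non-uniqueness of smooth solutions of the Navier-Stokes equations, arXiv:2511.09556.
\bibitem{Che} I. Chevyrev, Norm inflation for a non-linear heat equation with Gaussian initial conditions, arXiv:2205.14350.
\bibitem{CM1} I. Chevyrev and H. Mirsajjadi, Local well-posedness of subcritical non-linear heat equations with Gaussian initial data, arXiv:2410.11638.
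\bibitem{CM2} I. Chevyrev and H. Mirsajjadi, Subcritical non-linear heat equations via spectral gap, arXiv:2608.28317.
\bibitem{CP} M. P. Coiculescu and S. Palasek, Non-uniqueness of smooth solutions of the Navier-Stokes equations from critical data, arXiv:2503.14699.
\bibitem{Cui} S. Cui, Sharp well-posedness and ill-posedness of the Navier-Stokes initial value problem in Besov-type spaces, arXiv:1505.00865.
\bibitem{DC} C. Deng and S. Cui, Random-data Cauchy problem for the periodic Navier-Stokes equations with initial data in negative-order Sobolev spaces, arXiv:1103.6170.
\bibitem{FK} H. Fujita and T. Kato, On the Navier-Stokes initial value problem I, \textit{Arch. Ration. Mech. Anal.}, \textbf{16}(1964), 269--315.
\bibitem{GRZ} S. Gabriel, T. Rosati and N. Zygouras, The Allen-Cahn equation with weakly critical random initial datum, preprint, 2023.
\bibitem{Gal} I. Gallagher, Profile decomposition for solutions of the Navier-Stokes equations, \textit{Bull. Soc. Math. France}, \textbf{129}(2001), 285--316.
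\bibitem{GY} R. J. George, C. Yang, P. Song, T. Y. Hou and A. Anandkumar, Formalizing Leray-Hopf nonuniqueness for the unforced Navier-Stokes equations, arXiv:2612.04720.
\bibitem{Kato} T. Kato, Strong $L^p$ solutions of the Navier-Stokes equation in $\R^m$, with applications to weak solutions, \textit{Math. Z.}, \textbf{187}(1984), 471--480.
\bibitem{KNSS} G. Koch, N. Nadirashvili, G. Seregin and V. \v Sver\'ak, Liouville theorems for the Navier-Stokes equations and applications, \textit{Acta Math.}, \textbf{203}(2009), 83--105.
\bibitem{KT} H. Koch and D. Tataru, Well-posedness for the Navier-Stokes equations, \textit{Adv. Math.}, \textbf{157}(2001), 22--35.
\bibitem{LT} M. Ledoux and M. Talagrand, \textit{Probability in Banach Spaces}, Springer, 1991.
\bibitem{Lem} P. G. Lemari\'e-Rieusset, \textit{Recent Developments in the Navier-Stokes Problem}, Chapman \& Hall/CRC, 2002.
\bibitem{LOTT} P. Linares, F. Otto, M. Tempelmayr and P. Tsatsoulis, A diagram-free approach to the stochastic estimates in regularity structures, \textit{Invent. Math.}, \textbf{237}(2024).
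\bibitem{NPS} A. R. Nahmod, N. Pavlovi\'c and G. Staffilani, Almost sure existence of global weak solutions for super-critical Navier-Stokes equations, arXiv:1204.5444.
\bibitem{RS} W. Rusin and V. \v Sver\'ak, Minimal initial data for potential Navier-Stokes singularities, \textit{J. Funct. Anal.}, \textbf{260}(2011), 879--891.
\bibitem{Str} V. Strassen, An invariance principle for the law of the iterated logarithm, \textit{Z. Wahrsch. Verw. Gebiete}, \textbf{3}(1964), 211--226.
\bibitem{Wang} B. Wang, Ill-posedness for the Navier-Stokes equations in critical Besov spaces $\dot B^{-1}_{\infty,q}$, \textit{Adv. Math.}, \textbf{268}(2015), 350--372.
\bibitem{Yon} T. Yoneda, Ill-posedness of the 3D-Navier-Stokes equations in a generalized Besov space near $BMO^{-1}$, \textit{J. Funct. Anal.}, \textbf{258}(2010), 3376--3387.
\end{thebibliography}
}
\end{document}
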